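\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\R}{\mathbb R}
\newcommand{\ut}{\tilde u}
\newcommand{\zt}{\tilde z}
\newcommand{\at}{\tilde a}
\newcommand{\At}{\tilde A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Parabolic Monge--Amp\`ere with rough data]{The parabolic Monge--Amp\`ere equation has Sobolev estimates without smoothness in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove interior $W^{2,1}_p$ estimates for $-u_t\det D^2u=f$ with no hypothesis on $f_t$. They hold for an explicit $p>1$ when $\lambda\le f\le\Lambda$, and for all finite $p$ when $f$ is also continuous. For the Hessian, continuity in space is enough. Without continuity, the critical exponent for $u_t$ and $1/u_t$ is $(\sqrt\Lambda+\sqrt\lambda)/(\sqrt\Lambda-\sqrt\lambda)$.
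\end{abstract}
\maketitle
\tableofcontents

\section{The parabolic equation and sweeps}

\subsection{The equation}\label{intro}
The \emph{parabolic Monge--Amp\`ere equation} is
\begin{equation}\label{pma}
-u_t\det D^2u=f,\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
where $u(x,t)$ is convex in $x\in\R^n$ and decreasing in $t$, and $D^2$ is the Hessian in $x$.

For the elliptic equation $\det D^2u=f$, bounds on $f$ give interior $W^{2,1+\varepsilon}$ estimates, and continuity of $f$ gives $W^{2,p}$ estimates for all finite $p$. The known parabolic versions also ask for control of the derivative $f_t$. Our main theorem is that no such control is needed. Put
\[
K=\frac\Lambda\lambda,\qquad N=\min\{n+1,\ 4+2\log K\},
\]
\[
p_0=1+\frac1{64N\sqrt K},\qquad p_*=\frac{\sqrt K+1}{\sqrt K-1},
\]
with $p_*=\infty$ if $K=1$. For the first initial-boundary value problem in a convex cylinder, we prove the following.

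\begin{itemize}
\item Bounded data. With only the bounds in (\ref{pma}), $D^2u$ has an interior $L^{p_0}$ estimate, and $u_t$ and $1/u_t$ have global $L^p$ estimates for all $p<p_*$.
\item Continuity in space. If $f$ has a modulus of continuity in $x$, then $D^2u$ has interior $L^p$ estimates for all $p<\infty$, however rough $f$ is in $t$.
\item Continuity in time. If $f$ has a modulus of continuity in $t$, then $u_t$ has interior $L^p$ estimates for all $p<\infty$, however rough $f$ is in $x$.
\item Sharpness. For bounded data, all three estimates fail when $p>p_*$. For continuous data, they fail when $p=\infty$.
\end{itemize}

So $p_*$ is the critical exponent for $u_t$ and $1/u_t$, and in each dimension $p_0-1$ has the right order, $K^{-1/2}$, as $K\to\infty$. The precise statements are Theorems~\ref{sharp} and~\ref{main}. These are a priori estimates: the solutions are smooth, and the constants do not depend on their smoothness. They therefore hold for locally uniform limits of such solutions as well.

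\subsection{Earlier work}
The elliptic $W^{2,p}$ estimate is due to Caffarelli \cite{caf}. De Philippis and Figalli \cite{df} proved $W^{2,1}$ regularity for bounded data, and $W^{2,1+\varepsilon}$ followed in \cite{dfs} and \cite{schmidt}. Wang's examples \cite{wang} show that $\varepsilon$ has to depend on $K$.

The operator in (\ref{pma}) comes from the parabolic maximum principle of Krylov \cite{krylov}; see also Tso \cite{tso}. The closest result to ours is by Guti\'errez and Huang \cite{gh}. They assume that $f$ is positive and continuous and that $f_t$ satisfies certain growth conditions. The conditions on $f_t$ give pointwise bounds on $u_t$, and from there they obtain interior $L^p$ estimates for $D^2u$. Tang \cite{tang} relaxed the continuity in their theorem to a condition of VMO type. Daskalopoulos and Savin \cite{ds} allow measurable coefficients in the related equations $u_t=b(x,t)(\det D^2u)^q$, and study $C^{1,\alpha}$ regularity. To our knowledge, it has remained open whether the Sobolev estimates for (\ref{pma}) hold with no hypothesis on $f_t$.

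The difficulty is that a time slice solves $\det D^2u=f/|u_t|$. This right side can come arbitrarily close to $0$ and to $\infty$, even for continuous $f$, so the elliptic theory of sections does not apply to the slices.

We avoid that theory. We sweep the excess of a second derivative outward along lines until it falls below a given level, and then compare the swept function with $u$. On each line this is partial balayage, the operation behind the smash sum of \cite{lp}.

Several of the tools are old. Envelopes of this kind appear in \cite{ll}, and the transfer of differential inequalities to an envelope appears in \cite{all}. The weight $|u|$ in our Hessian estimate is Pogorelov's \cite{pog}, the sweep in time is a form of Riesz's rising sun lemma, and the integration over levels is Gehring's device \cite{gehring}. Other borrowed arguments are credited where they occur. We claim nothing new about the elliptic equation.

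\subsection{Regions and solutions}
A \emph{region} is a bounded, relatively open set $Q\subseteq\R^n\times[0,T]$ whose time slices $Q_t$ are convex, possibly empty. Its \emph{side} is $\overline Q\setminus Q$. Its \emph{parabolic boundary} is the side together with $\overline Q\cap\{t=0\}$.

A \emph{solution} is a function that is smooth near $\overline Q$ and satisfies $D^2u>0$, $u_t<0$ and (\ref{pma}) on $\overline Q$. We use two kinds of region.
\begin{itemize}
\item A \emph{cylinder} is $\Omega\times[0,T]$, where $\Omega$ is a bounded, smooth, uniformly convex domain.
\item A \emph{bowl} for $u$ is a region with $u<0$ inside and $u=0$ on the side.
\end{itemize}

Throughout the paper,
\[
\tau=-u_t,\qquad d=\det D^2u,\qquad A=\diag(D^2u,\tau),\qquad \gamma=\sqrt{\lambda\Lambda}.
\]
So $A$ is a positive matrix of size $n+1$, and $\det A=\tau d=f$. We write $\|g\|_p=(|Q|^{-1}\int_Q|g|^p)^{1/p}$.

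\subsection{Sweeps}
Let $u$ be a solution, let $g\ge0$ be a bounded measurable function on $Q$, and let $\alpha>0$ and $\sigma\ge0$. A \emph{sweep of $g$ at level $\alpha$ with loss $\sigma$} is a function $\ut\ge u$ on $Q$, together with a measurable function $s>0$ on $E=\{\ut>u\}$, that meets four requirements.

\begin{itemize}
\item Convexity. The function $\ut$ is locally Lipschitz and convex in $x$. The difference $\ut-u$ extends continuously to $\overline Q$ and vanishes on the parabolic boundary.
\item Level. We have $g\le2\alpha$ almost everywhere outside $E$, and $g/(2\alpha)\le s\le g/\alpha$ on $E$.
\item Balance. $\int_E(s-1)_+\le2\int_E(1-s)_+$.
\item Loss. At almost every point of $E$, the matrix $\At=\diag(D^2\ut,-\ut_t)$ is positive definite, $\det\At\ge e^{-\sigma}f$, and
$s=(\xi\cdot A\xi)/(\xi\cdot\At\xi)$ for some nonzero $\xi\in\R^{n+1}$.
\end{itemize}

Here $D^2\ut$ is the pointwise Hessian given by Alexandrov's theorem. It is also the absolutely continuous part of the distributional Hessian. Note that a sweep with loss $\sigma$ is a sweep with any larger loss.

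\begin{lemma}\label{trace}
Every sweep satisfies $\int_Ef\tr(A^{-1}\At)\le(n+1)\int_Ef$.
\end{lemma}

\pf Let $U$ be the cofactor matrix of $D^2u$. Its rows are divergence free, so
\begin{equation}\label{adjoint}
\partial_i\partial_j(\tau U^{ij})=U^{ij}\tau_{ij}=-d_t.
\end{equation}
Fix $\kappa>0$, and let $\eta=(\ut-u-\kappa)_+$ and $E_\kappa=\{\eta>0\}$. Then $\eta$ is Lipschitz and vanishes near the parabolic boundary.

The function $u+\eta=\max(u,\ut-\kappa)$ is convex in $x$. So on each slice, the distributional Hessian of $\eta$ is a measure with nonnegative singular part. Its density is $D^2\ut-D^2u$ on $E_\kappa$. The density is nonnegative elsewhere, because there $\eta$ is at its minimum. By (\ref{adjoint}),
\[
\int_{E_\kappa}\tau U^{ij}(\ut_{ij}-u_{ij})\le-\int_Q\eta\,d_t.
\]
Almost everywhere, $\eta_t=\ut_t+\tau$ on $E_\kappa$ and $\eta_t=0$ elsewhere. We subtract $\int_Qd\,\eta_t$ from both sides and get
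\[
\int_{E_\kappa}f\bigl(\tr(A^{-1}\At)-(n+1)\bigr)
\le-\int_Q(\eta d)_t=-\int_{Q_T}\eta d\le0.
\]
Let $\kappa\to0$ and use monotone convergence. \qed

\medskip
Let $\Theta(s)=1/s+\log s-1$. This is nonnegative and vanishes only at $s=1$.

\begin{corollary}\label{entropy}
Every sweep with loss $\sigma$ satisfies
\[
\int_Ef\,\Theta(s)\le\sigma\int_Ef
\qquad\text{and}\qquad
\int_E\frac fs\le\min\{n+1,2\sigma+2\}\int_Ef.
\]
\end{corollary}

\pf Write $B=A^{-1/2}\At A^{-1/2}$ in an orthonormal basis whose first vector is parallel to $A^{1/2}\xi$. Its diagonal entries $b_i$ are positive, and $b_1=1/s$. Hadamard's inequality gives
\[
\tr B-(n+1)-\log\det B\ge\sum_i(b_i-1-\log b_i)\ge\Theta(s).
\]
Since $\log\det B\ge-\sigma$, the first claim follows from Lemma~\ref{trace}. For the second, use $\tr B\ge1/s$ in that lemma, and $\Theta(s)\ge1/(2s)-1$ in the first claim. \qed

\subsection{From sweeps to integrability}

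\begin{lemma}\label{levels}
Suppose that $g$ has a sweep with loss $\sigma$ at every level $\alpha>\alpha_0$.
\begin{itemize}
\item[(a)] If $\sigma\le1+\log K$, then $\|g\|_{p_0}\le C(n,K)\,\alpha_0$.
\item[(b)] For each $p>1$ there is $\sigma_p>0$, depending only on $p$ and $K$, so that $\|g\|_p\le C(p)\,\alpha_0$ if $\sigma\le\sigma_p$.
\end{itemize}
\end{lemma}

\pf In each case we will find a function $m$ and a number $B$ with
\begin{equation}\label{goal}
\int_E(1-s)_+\le m(\alpha),\qquad
\int_0^\infty m(\alpha)\,\alpha^{p-1}\,d\alpha\le\frac Bp\int_Qg^p,
\end{equation}
and $4(p-1)2^pB\le1$.

This is enough. By the level and balance requirements,
\[
\int_Q\Bigl(\frac g{2\alpha}-1\Bigr)_+\le2m(\alpha)\qquad(\alpha>\alpha_0).
\]
Multiply by $\alpha^{p-1}$ and integrate, using
\[
\int_{\alpha_0}^\infty\Bigl(\frac g{2\alpha}-1\Bigr)_+\alpha^{p-1}\,d\alpha
\ge\frac{(g/2)^p}{p(p-1)}-\frac{g\,\alpha_0^{p-1}}{2(p-1)}.
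\]
The result is $\int g^p\le p(2\alpha_0)^{p-1}\int g+\frac12\int g^p$. These integrals are finite, so H\"older's inequality gives $\|g\|_p\le2(2p)^{1/(p-1)}\alpha_0$.

\emph{Case (a).} Let $y=f/\gamma$, so $K^{-1/2}\le y\le K^{1/2}$. Corollary~\ref{entropy} says that $\int_E\bigl(y-y/(Ns)\bigr)\ge0$. Using $s\le g/\alpha$, we get
\[
|E|\le\int_E\Bigl(1+y-\frac y{Ns}\Bigr)_+
\le\int_{\{\alpha<Ng(1+y)/y\}}(1+y)=:m(\alpha).
\]
Since $(1+y)^2/y\le4\sqrt K$, this gives (\ref{goal}) with $B=(4N\sqrt K)^p$. Put $R=8N\sqrt K$. For $p=p_0=1+1/(8R)$, we have $4(p-1)2^pB=\frac12R^{1/(8R)}\le1$.

\emph{Case (b).} Corollary~\ref{entropy} gives $\int_E\Theta(s)\le K\sigma|E|$. Take $K\sigma\le1/8$. We have $\Theta(s)>1/4$ for $s\le1/2$, so $s>1/2$ on at least half of $E$, and therefore $|E|\le2|\{g>\alpha/2\}|$. Also $\Theta(s)\ge\frac12(1-s)_+^2$. By Cauchy--Schwarz,
\[
\int_E(1-s)_+\le\sqrt{2K\sigma}\,|E|\le2\sqrt{2K\sigma}\,|\{g>\alpha/2\}|=:m(\alpha).
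\]
So (\ref{goal}) holds with $B=2^{p+1}\sqrt{2K\sigma}$, which is small enough when $\sigma$ is small. \qed

\section{The construction of the sweeps}

\subsection{Sweeping in space}
Let $Q$ be a bowl for $u$, and let $e$ be a unit vector. The function to be swept is $g=|u|\,u_{ee}$. Let
\[
L=\sup_Q|u_e|,\qquad Z=\sup_Q|u|,\qquad g_0=\sup_{Q_0}g(\cdot,0),
\]
with $g_0=0$ if $Q_0$ is empty. Let $\omega_e(r)$ be the supremum of
$|\log f(x+he,t)-\log f(x,t)|$ over pairs of points of $Q$ with $|h|\le r$.

\begin{lemma}\label{space}
If $\alpha>\max\{g_0,8L^2\}$, then $g$ has a sweep at level $\alpha$ with loss
\[
\omega_e\Bigl(\frac{2ZL}\alpha\Bigr)+\frac{(n+3)L^2}{2\alpha}.
\]
\end{lemma}

We define the sweep and then check the requirements in turn. Rotate so that $e=e_1$, and write $x=(x_1,x')$. A prime on a function is a derivative in $x_1$. Put $a=u_{11}$ and $\epsilon=L^2/\alpha\le1/8$.

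\subsubsection{The definition}
Let $z=-u$ in $Q$ and $z=0$ in the rest of $\R^n\times[0,T]$. Then $z^2$ is Lipschitz, and it is $C^1$ on each line parallel to $e_1$. On each such line, let $\tilde G$ be the convex envelope of $G=z^2+\alpha x_1^2$. Since $\alpha x_1^2\le\tilde G\le G$, we can define
\[
\zt=(\tilde G-\alpha x_1^2)^{1/2},\qquad \ut=-\zt,
\]
and we have $0\le\zt\le z$.

The set $E=\{\zt<z\}$ meets each line in disjoint open intervals. Let $I=(x_-,x_+)$ be one of them. There $\tilde G$ is affine, and it is tangent to $G$ at both ends. So for some $c$ and some $r>0$,
\begin{equation}\label{arc}
\zt^2=\alpha\bigl(r^2-(x_1-c)^2\bigr)\quad\text{on }\overline I.
\end{equation}
If $z$ vanished at an endpoint, then so would $(z^2)'$, and the right side of (\ref{arc}) would have a double root. Hence both endpoints lie in $Q$, and $\zt>0$ throughout $Q$. At the endpoints $\zt=z$ and $\zt'=z'$. Since $\zt$ is concave on $I$, it follows that $|\zt'|\le L$ there.

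On $\overline I$, let $\at=-\zt''$, computed from (\ref{arc}), and let $s=a/\at$.

\subsubsection{Convexity}
The operation $z^2\mapsto\zt^2$ is monotone, and it commutes with translations and with adding constants. So it preserves Lipschitz bounds; compare the inflation inclusion in \cite{cairns}. As $\zt>0$ in $Q$, the function $\ut$ is locally Lipschitz there.

We have $0\le\ut-u\le z$, so $\ut-u$ tends to zero at the side. Inside $Q$,
\begin{equation}\label{Gsecond}
G''=2(\alpha+z'^2-g).
\end{equation}
Since $\alpha>g_0$, the function $G$ is already convex when $t=0$, and $\ut=u$ at that time.

Now fix $t$. Consider the convex sets
\begin{align*}
C&=\{(x,y):x\in Q_t,\ 0<y\le z(x,t)\},\\
P&=\{(x_1e_1,y):|x_1|<1,\ 0<y\le\sqrt{\alpha(1-x_1^2)}\}.
\end{align*}
Call $(b,0)+rP$ a \emph{copy} of the half-ellipse $P$, where $b\in\R^n$ and $r>0$. A copy lies in $C$ exactly when the corresponding parabola (\ref{arc}) lies below $z^2$ on its line. The envelope $\tilde G$ is the maximum of the affine minorants of $G$. Therefore $\zt(x,t)$ is the greatest height over $x$ that is reached by a copy inside $C$.

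A Minkowski convex combination of two copies inside $C$ is another copy inside $C$. So $\zt$ is concave on $Q_t$, and $\ut$ is convex.

\subsubsection{Level and balance}
At points of $Q\setminus E$ we have $G''\ge0$, so $g\le\alpha+L^2\le2\alpha$ by (\ref{Gsecond}).

On $\overline I$, differentiating (\ref{arc}) gives
\begin{equation}\label{formulas}
x_1-c=-\frac{\zt\zt'}\alpha,\qquad
\zt=\frac{\alpha r}{(\alpha+\zt'^2)^{1/2}},\qquad
\at=\frac{\alpha+\zt'^2}{\zt}.
\end{equation}
So $\zt$ lies between $(1+\epsilon)^{-1/2}\sqrt\alpha\,r$ and $\sqrt\alpha\,r$, and $\at$ varies over $\overline I$ by a factor of at most $(1+\epsilon)^{3/2}\le2$. The first formula gives
\[
|I|\le2ZL/\alpha\qquad\text{and}\qquad|I|\le2Lr/\sqrt\alpha.
\]
Hence $z\le z(x_-)+L|I|\le(1+2\epsilon)\sqrt\alpha\,r$ on $I$. Now
\[
s=\frac g\alpha\cdot\frac{\zt}z\cdot\frac\alpha{\alpha+\zt'^2},
\]
and the product of the last two factors is at most $1$ and at least $(1+\epsilon)^{-3/2}(1+2\epsilon)^{-1}\ge1/2$. This is the level requirement.

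The slopes of $z$ and $\zt$ agree at both ends of $I$, so $\int_I\at\,(s-1)=\int_I(a-\at)=0$. Because $\at$ varies by a factor of at most two, $\int_I(s-1)_+\le2\int_I(1-s)_+$. Summing over the intervals and integrating over the lines gives the balance requirement.

\subsubsection{The loss}
We take $\xi=(e_1,0)$. Fix a point of $E$ with $0<t<T$ at which $\ut$ is twice differentiable in $x$ and differentiable in $t$. Call it the base point, and let $I$ be its interval. We will touch $\ut$ from below there by a smooth function.

Let $\mu=-\zt'$ at the base point, and let $\mu_\pm=-z'(x_\pm)$, so that $\mu_-<\mu<\mu_+$. Put $V(\mu)=(\mu,\sqrt{\alpha+\mu^2})\in\R^2$. The direction of $V$ turns monotonically with $\mu$, so
\[
V(\mu)=\theta_-V(\mu_-)+\theta_+V(\mu_+)
\]
for some $\theta_\pm>0$. The second coordinate shows that $\theta_-+\theta_+\ge(1+\epsilon)^{-1/2}$. Keeping these numbers fixed, define
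\[
w_\pm(x',t)=\sup\{\mu_\pm x_1+z(x_1,x',t):(x_1,x')\in Q_t\}.
\]

On a copy of $P$ with centre coordinate $c$ and scale $r$, the maximum of $\mu x_1+y$ is $(c,r)\cdot V(\mu)$. For any $(x,t)$ near the base point, choose a copy inside $C$ that passes through $(x,\zt(x,t))$. Then
\[
\mu x_1+\zt(x,t)\le(c,r)\cdot V(\mu)
=\sum_\pm\theta_\pm\,(c,r)\cdot V(\mu_\pm)\le\sum_\pm\theta_\pm w_\pm(x',t).
\]
At the base point we may use the copy (\ref{arc}), and then both inequalities are equalities. So $\mu x_1-\sum\theta_\pm w_\pm$ touches $\ut$ from below.

On the base line, the supremum defining $w_\pm$ is attained at the interior point $x_\pm$, where $z''<0$. By the implicit function theorem, $w_\pm$ is smooth nearby. Its derivatives at the base point are
\[
\partial_tw_\pm=\tau_\pm,\qquad -D^2_{x'}w_\pm=S_\pm,
\]
where $\tau_\pm$ and $S_\pm$ are the values at $x_\pm$ of $\tau$ and of the Schur complement $S=(u_{ij}-u_{1i}u_{1j}/u_{11})_{i,j\ge2}$. If $n=1$, this matrix is empty and its determinant is $1$.

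Let $\tilde S$ be the same Schur complement for $\ut$. Its quadratic form is the minimum of the quadratic form of $D^2\ut$ over the first coordinate. The touching therefore gives
\[
-\ut_t=\theta_-\tau_-+\theta_+\tau_+,\qquad
\tilde S\ge\theta_-S_-+\theta_+S_+.
\]
In particular $\At>0$. Minkowski's determinant inequality, for the $n\times n$ matrices $\diag(S_\pm,\tau_\pm)$, gives
\[
\det\At=\at\,(-\ut_t)\det\tilde S
\ge\at\,(\theta_-+\theta_+)^n\min_\pm\frac{f(x_\pm)}{a(x_\pm)}.
\]
Finally, $G''\ge0$ at $x_\pm$. By (\ref{Gsecond}) and (\ref{formulas}), $a(x_\pm)\le\at(x_\pm)\le(1+\epsilon)^{3/2}\at$. Hence
\[
\det\At\ge(1+\epsilon)^{-(n+3)/2}\,e^{-\omega_e(|I|)}f,
\]
and the proof of Lemma~\ref{space} is complete. \qed

\subsubsection{The Hessian estimate in a bowl}

\begin{theorem}\label{hessian}
Let $Q$ be a bowl for a solution $u$.
\begin{itemize}
\item[(a)] We have $\|u\,u_{ee}\|_{p_0}\le C(n,K)(g_0+L^2)$.
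\item[(b)] If $p>1$ and $\omega_e(r_0)\le\sigma_p/2$ for some $r_0>0$, then
\[
\|u\,u_{ee}\|_p\le C(n,p,K)\bigl(g_0+L^2+ZL/r_0\bigr).
\]
\end{itemize}
\end{theorem}

\pf Let $\alpha_0$ be the right side of the claimed inequality, with a large constant, and use Lemma~\ref{space} at each level $\alpha>\alpha_0$. In (a) the loss is at most $1+\log K$, because $\omega_e\le\log K$. In (b) it is at most $\sigma_p$. Now apply Lemma~\ref{levels}. \qed

\subsection{Sweeping in time}
Let $Q$ be a cylinder, and suppose that $\tau\le M$ on its parabolic boundary. This time let $Z=\sup u-\inf u$. Let $\omega_0(r)$ be the supremum of $|\log f(x,t)-\log f(x,t')|$ over $x\in\Omega$ and $|t-t'|\le r$.

\begin{lemma}\label{time}
If $\alpha>\max\{MT,2Z\}$, then $g=(T-t)\tau$ has a sweep at level $\alpha$ with loss $\omega_0(TZ/\alpha)$.
\end{lemma}

\pf Let $b(t)=-\alpha\log(T-t)$, so that $\dot b=\alpha/(T-t)>M$. For $t<T$, define
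\[
\ut(x,t)=\max_{0\le t'\le t}\bigl(u(x,t')+b(t')\bigr)-b(t),
\qquad s=\frac\tau{\dot b}=\frac g\alpha.
\]
The function $\ut$ is convex in $x$. It equals $u$ at $t=0$, and also on the side, where $u+b$ is increasing. Near $t=T$ the function $u+b$ increases to infinity, uniformly in $x$, so $\ut=u$ there too. We put $\ut=u$ at $t=T$, and then $\ut$ is Lipschitz.

Outside $E$, for $0<t<T$, the function $u+b$ is at its running maximum. So $\tau\le\dot b$, which means $g\le\alpha$.

Fix $x$, and let $(t_-,t_+)$ be a component of $\{t:(x,t)\in E\}$. We have $t_->0$, because $u+b$ is increasing at first. The function $u+b$ takes the same value at $t_-$ and $t_+$, and has a local maximum at $t_-$. Therefore
\[
\int_{t_-}^{t_+}\dot b\,(s-1)\,dt=0,\qquad
b(t_+)-b(t_-)\le Z,\qquad \tau(x,t_-)=\dot b(t_-).
\]
The middle inequality shows that $t_+-t_-\le TZ/\alpha$, and that $\dot b$ varies on the interval by a factor of at most $e^{Z/\alpha}\le2$. The first identity now gives balance.

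For $t$ in this interval we have $-\ut_t=\dot b(t)$, so we can take $\xi$ in the time direction. The function $u(\cdot,t_-)+b(t_-)-b(t)$ touches $\ut(\cdot,t)$ from below at $x$. So, almost everywhere on $E$, we have $\At>0$ and
\[
\det\At\ge\dot b(t)\,d(x,t_-)\ge\dot b(t_-)\,d(x,t_-)=f(x,t_-).
\]
This gives the stated loss. \qed

\begin{corollary}\label{speedcont}
If $p>1$ and $\omega_0(r_0)\le\sigma_p$ for some $r_0>0$, then
\[
\|(T-t)u_t\|_p\le C(p)\bigl(MT+Z+TZ/r_0\bigr).
\]
\end{corollary}

\pf Combine Lemmas~\ref{time} and~\ref{levels}. \qed

\section{The estimates in a cylinder}

In this section $Q=\Omega\times[0,T]$ is a cylinder. We first find the critical exponent for $u_t$, and then transfer Theorem~\ref{hessian} to the cylinder.

\subsection{Sweeping the determinant}
To reach the critical exponent we sweep $d$, one time slice at a time. We do it smoothly, with a penalization of the kind used by Lewy and Stampacchia \cite{ls}. We need the following case of the existence theory in \cite{cns}.

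\begin{theorem}[Caffarelli, Nirenberg, Spruck]\label{cnsthm}
Let $\psi(x,v)$ be smooth on $\overline\Omega\times\R$, nondecreasing in $v$, and bounded between two positive constants. For any smooth boundary values, the equation $\det D^2v=\psi(x,v)$ has exactly one convex solution $v\in C^\infty(\overline\Omega)$.
\end{theorem}

Define $F(k,h)=0$ if $k<0<h$, and $F(k,h)=kh$ otherwise. Checking the signs of $k$ and $h$ shows that
\begin{equation}\label{Fbound}
k(h-\chi h_+)\le F(k,h)\qquad\text{whenever }0\le\chi\le1.
\end{equation}

\begin{lemma}\label{correlation}
Let $\alpha,\beta>0$ and $\iota\in\{1,-1\}$. Put $k=\iota(\tau-\alpha)$ and $h=\iota(d-\beta)$. If $k\le0$ on the side and $h>0$ on $\overline\Omega\times\{0\}$, then $\int_QF(k,h)\ge0$.
\end{lemma}

\pf Choose $\kappa>0$ smaller than $\beta$, $\min d$ and $\min h(\cdot,0)$. Let $h^\sharp$ be a smooth function with $h_+\le h^\sharp\le h_++\kappa$ that equals $h$ wherever $h\ge\kappa$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\varepsilon>0$ and each $t$, solve
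\begin{equation}\label{penalty}
\det D^2v=\beta+\iota h^\sharp\,\chi\bigl(\iota(u-v)/\varepsilon\bigr)\ \text{ in }\Omega,
\qquad v=u\ \text{ on }\partial\Omega.
\end{equation}
Theorem~\ref{cnsthm} applies for both signs of $\iota$. The linearized Dirichlet problem is invertible by the maximum principle, so $v$ is also smooth in $t$.

Write $\eta=u-v$ and $d_v=\det D^2v$. At $t=0$, the function $u$ itself solves (\ref{penalty}), so $\eta=0$. On the set where $\iota\eta<0$ we would have $\iota(d_v-d)=h^\sharp-h\ge0$, and the comparison principle shows that this set is empty. So $\iota\eta\ge0$.

Let $u^r=v+r\eta$ for $0\le r\le1$, and let $U_r$ be the cofactor matrix of $D^2u^r$. With $\nu$ the outer normal, define
\[
J(t)=\int_0^1\!\!\int_\Omega\eta\,(\det D^2u^r-\beta)\,dx\,dr,
\qquad
\Phi=\int_0^1U_r^{ij}\eta_i\nu_j\,dr\ \text{ on }\partial\Omega.
\]
On the boundary $\nabla\eta=\eta_\nu\nu$, so $\iota\Phi\le0$. The divergence theorem gives $\int_\Omega(d-d_v)=\int_{\partial\Omega}\Phi$.

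Differentiate $J$ and integrate by parts twice, using $\eta=0$ and $u^r_t=-\tau$ on $\partial\Omega$. This gives
\begin{align*}
J'&=\int_0^1\!\!\int_\Omega\partial_r\bigl[u^r_t\,(\det D^2u^r-\beta)\bigr]\,dx\,dr+\int_{\partial\Omega}\tau\Phi\\
&=-\int_\Omega\tau(d-d_v)+\int_\Omega\eta_t(d_v-\beta)+\int_{\partial\Omega}\tau\Phi.
\end{align*}
On the side $(\tau-\alpha)\Phi=k\,\iota\Phi\ge0$, and $J(0)=0$. Therefore
\begin{equation}\label{integrated}
\int_Q(\tau-\alpha)(d-d_v)\ge-J(T)+\int_Q\eta_t(d_v-\beta).
\end{equation}

We claim that the right side is at least $-C\varepsilon$, with $C$ independent of $\varepsilon$. First,
\[
J=\int_\Omega\eta(d_v-\beta)-\int_0^1(1-r)\int_\Omega U_r^{ij}\eta_i\eta_j\,dx\,dr\le C\varepsilon,
\]
because $d_v-\beta$ is bounded and vanishes where $|\eta|\ge\varepsilon$. Second, let $X(y)=\int_0^y\chi$, which lies in $[0,1]$ for $y\ge0$. Then
\[
\eta_t(d_v-\beta)=\varepsilon\,h^\sharp\,\partial_t\bigl[X(\iota\eta/\varepsilon)\bigr].
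\]
The function $h^\sharp$ is smooth and independent of $\varepsilon$, so an integration by parts in $t$ proves the claim.

The integrand on the left of (\ref{integrated}) is $k(h-\chi h^\sharp)$. By (\ref{Fbound}), it is at most $F(k,h)+\kappa|k|$. Let $\varepsilon\to0$, and then $\kappa\to0$. \qed

\subsection{The exponent for the time derivative}

\begin{theorem}\label{speed}
Let $u$ be a solution in a cylinder, with $0<m\le-u_t\le M$ on the parabolic boundary. If $1<p<p_*$, then
\[
\|u_t\|_p\le CM\qquad\text{and}\qquad\|1/u_t\|_p\le C/m,
\]
where $C$ depends only on $p$ and $K$.
\end{theorem}

\pf Take $\iota=1$ and $\beta=\gamma/\alpha$, and write $F_\alpha=F(\tau-\alpha,d-\beta)$. At time zero $d\ge\lambda/M$. So Lemma~\ref{correlation} gives $\int_QF_\alpha\ge0$ for all $\alpha>\alpha_0:=M\sqrt K$.

Fix a point, and let $\bar\alpha=\tau\max\{1,\gamma/f\}$. For $\alpha\ge\bar\alpha$ we have $F_\alpha=0$. For $\alpha<\bar\alpha$,
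\[
F_\alpha=f+\gamma-\frac{\gamma\tau}\alpha-\frac{f\alpha}\tau\ge-\frac{\gamma\tau}\alpha.
\]
Integrating separately in the cases $f\ge\gamma$ and $f<\gamma$, we find
\[
\int_0^\infty F_\alpha\,\alpha^{p-1}\,d\alpha
=\frac{\bar\alpha^p}p\left(\frac{\max\{f,\gamma\}}{p+1}-\frac{\min\{f,\gamma\}}{p-1}\right).
\]
The ratio of the maximum to the minimum is at most $\sqrt K$. The condition $p<p_*$ says exactly that $\sqrt K<(p+1)/(p-1)$. So the integral is at most $-c\lambda\tau^p$, where $c=c(p,K)>0$. Hence
\[
0\le\int_Q\int_{\alpha_0}^\infty F_\alpha\,\alpha^{p-1}\,d\alpha
\le-c\lambda\int_Q\tau^p+\frac{\gamma\alpha_0^{p-1}}{p-1}\int_Q\tau,
\]
and H\"older's inequality gives $\|\tau\|_p\le C\alpha_0$.

For the second bound, take $\iota=-1$ and $\alpha=\gamma/\beta$. The lemma applies for all $\beta>\Lambda/m$. We have $F(\alpha-\tau,\beta-d)=F(d-\beta,\tau-\alpha)$, so the same calculation works with $(\tau,\alpha)$ and $(d,\beta)$ exchanged. It gives $\|d\|_p\le C\Lambda/m$, and $1/\tau\le d/\lambda$. \qed

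\subsection{A staircase}
The examples use staircase laminates, a method introduced by Faraco \cite{faraco} and developed in \cite{afs}, where exponents of the same form occur for linear equations in the plane. We alternate oscillations in time and in space.

\begin{theorem}\label{sharp}
Let $K>1$, and let $R$ be an open box with closure in $\Omega\times(0,T)$. Consider the solutions that equal $|x|^2/2-\gamma t$ outside $R$.
\begin{itemize}
\item[(a)] If $p>p_*$, then none of $u_t$, $1/u_t$, $u_{11}$ has a uniform bound in $L^p(R)$.
\item[(b)] There is a modulus of continuity such that, among the solutions whose $f$ has this modulus, none of the three has a uniform bound in $L^\infty(R)$.
\end{itemize}
\end{theorem}

\pf Say that a box has \emph{type} $(\tau,a)$ if, on that box, $u$ differs from $\frac12(ax_1^2+|x'|^2)-\tau t$ by an affine function of $x$. We start with $R$, of type $(\gamma,1)$. There are two moves.

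\emph{Splitting $\tau$.} Suppose that $\tau=\theta\tau_1+(1-\theta)\tau_2$, where $0<\theta<1$ and $\tau_1a,\tau_2a\in(\lambda,\Lambda)$. Choose a smooth function $W$ of period one so that $\tau-W'$ lies between $\tau_1$ and $\tau_2$, and equals $\tau_1$ on an interval of length nearly $\theta$. Let $0\le\zeta\le1$ be a smooth cutoff in the box, equal to $1$ on a slightly smaller box. Add $j^{-1}\zeta\,W(jt)$ to $u$.

This changes $-u_t$ to $\tau-\zeta W'(jt)+O(1/j)$, and changes $D^2u$ by $O(1/j)$. For large $j$ we get a solution whose $f$ stays, in the box, as close as we like to the interval between $\tau_1a$ and $\tau_2a$. Finitely many disjoint boxes of type $(\tau_1,a)$ fill a fraction of the old box that is as close as we like to $\theta$.

\emph{Splitting $a$.} This works in the same way. We add $j^{-2}\zeta\,W(jx_1)$, where $a+W''$ lies between $a_1$ and $a_2$.

Now fix $1<\rho<\kappa<\sqrt K$. A \emph{round} starts with boxes of type $(\tau,a)$, where $\tau a=\gamma$. First split $\tau$ with $\tau_1=\rho\tau$ and $\tau_2=\tau/\kappa$. In the new boxes, split $a$ with $a_1=a/\rho$ and $a_2=\kappa a/\rho$. All the products lie in $[\gamma/\kappa,\gamma\kappa]$, so both moves are allowed. We end with boxes of type $(\rho\tau,a/\rho)$, which fill a fraction close to
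\[
q=\frac{\kappa-1}{\kappa\rho-1}\cdot\frac{\kappa-\rho}{\kappa-1}=\frac{\kappa-\rho}{\kappa\rho-1}.
\]
After $l$ rounds, we can have $-u_t=\gamma\rho^l$ on a set of measure at least $q^l|R|/2$.

As $\rho\to1$, the ratio $-\log q/\log\rho$ tends to $(\kappa+1)/(\kappa-1)$. If $p>p_*$, we can therefore choose $\kappa$ and $\rho$ with $\rho^pq>1$, and then $\int_R|u_t|^p\to\infty$. If we exchange the roles of $\tau$ and $a$, we get $u_{11}=\gamma/|u_t|=\rho^l$ on such a set. This proves (a).

For (b), use $\kappa_l=K^{1/(4l)}$ and $\rho_l=\sqrt{\kappa_l}$ in round $l$. Make the errors so small that $|\log(f/\gamma)|\le2\log\kappa_l$ in the boxes where that round is played. All later changes take place inside these boxes, and $f=\gamma$ there before the round. So the right sides converge uniformly as $l\to\infty$, and they have a common modulus of continuity. On the other hand, $\prod\rho_l=\infty$. Do this for both staircases and take the larger modulus. \qed

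\subsection{Finding bowls in a cylinder}\label{data}
From now on, $u=\varphi$ on the parabolic boundary, where $\varphi$ is smooth on $\overline Q$ and
\[
M^{-1}\le-\varphi_t\le M,\qquad M^{-1}I\le D^2\varphi\le MI,\qquad|\nabla\varphi|\le M.
\]
Fix $\Omega'\Subset\Omega$ and $0<T_1<T_2<T$, and let $Q'=\Omega'\times[T_1,T_2]$. Positive constants $c,C$ may depend on $n,\lambda,\Lambda,M,Q,Q'$.

\begin{lemma}\label{gradient}
We have $|\nabla u|\le C$ and $\sup u-\inf u\le C$.
\end{lemma}

\pf Let $w$ be smooth on $\overline\Omega$, with $D^2w\ge I$ and $w=0$ on $\partial\Omega$. Put $\underline u=\varphi+Bw$, where $B^n=2M\Lambda$. At a positive maximum of $\underline u-u$, we would have $\tau\ge1/M$ and $D^2u\ge BI$, contradicting $f\le\Lambda$. So $u\ge\underline u$.

If the ray from $x$ in a unit direction $e$ leaves $\Omega$ at $y$, then $u_e(x,t)\le u_e(y,t)\le\underline u_e(y,t)\le C$. This bounds the gradient. The oscillation bound follows, since $|u_t|\le M$ on the side. \qed

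\medskip
Let $\Gamma(\cdot,t)$ be the convex envelope of the boundary values at time $t$. That is, $\Gamma(x,t)$ is the minimum of $\sum_{i=0}^n\theta_i\varphi(y_i,t)$ over all convex combinations $x=\sum\theta_iy_i$ of points $y_i\in\partial\Omega$. Then $u\le\Gamma$, and $\Gamma$ is $M$-Lipschitz in $t$.

\begin{lemma}\label{gap}
We have $u\le\Gamma-c$ on $\Omega'\times[T_1/2,T]$.
\end{lemma}

\pf Fix $(x_0,t_0)$ in this set. Let $\Gamma_0=\Gamma(\cdot,t_0)$ and $r=\frac12\operatorname{dist}(\Omega',\partial\Omega)$.

We first bound $\Gamma_0$ from above to second order; estimates of this kind go back to \cite{tu}. Let $x\in B_r(x_0)$, and take a minimizing combination with $\theta_0\ge1/(n+1)$. Write $x=\theta_0y_0+(1-\theta_0)\bar y$, so that
\[
\Gamma_0(x)=\theta_0\varphi(y_0,t_0)+(1-\theta_0)\Gamma_0(\bar y).
\]
For $\hat x$ near $x$, let $y(\hat x)$ be the point where the ray from $\bar y$ through $\hat x$ leaves $\Omega$, and write $\hat x=\theta(\hat x)y(\hat x)+(1-\theta(\hat x))\bar y$. By convexity, the function
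\[
\psi(\hat x)=\theta(\hat x)\,\varphi(y(\hat x),t_0)+(1-\theta(\hat x))\,\Gamma_0(\bar y)
\]
touches $\Gamma_0$ from above at $x$. We have $|x-\bar y|\ge r/(n+1)$. The ray through $x$ crosses $\partial\Omega$ at an angle bounded below, because $B_r(x)\subseteq\Omega$. So $\psi$ is smooth near $x$, with $|D^2\psi(x)|\le C$. Also, $\psi$ is affine along that ray.

Now let $0<\varepsilon<1$ with $\varepsilon r^2<T_1/2$, and consider
\[
W=u-\Gamma_0-\varepsilon|x-x_0|^2-(M+1)(t_0-t)
\]
on $\overline{B_r(x_0)}\times[t_0-\varepsilon r^2,t_0]$. Since $u\le\Gamma_0+M(t_0-t)$, we have $W\le-\varepsilon r^2$ on the parabolic boundary of this set.

Suppose that $W$ has a maximum at any other point. There $\tau\le M+1$ and $D^2u\le D^2\psi+2\varepsilon I$. So one eigenvalue of $D^2u$ is at most $2\varepsilon$, and the others are at most $C$. This gives $\lambda\le C\varepsilon$, which is false for small $\varepsilon$. Therefore $W(x_0,t_0)\le-\varepsilon r^2$. \qed

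\subsection{Conclusion}

\subsubsection{No hypothesis on $f_t$ is needed}

\begin{theorem}\label{main}
Let $u$ be a solution of $(\ref{pma})$ in a cylinder $Q$, with boundary values $\varphi$ and subcylinder $Q'$ as in Section~\ref{data}.
\begin{itemize}
\item[(a)] We have $\|D^2u\|_{L^{p_0}(Q')}\le C$. For $1<p<p_*$, we have $\|u_t\|_{L^p(Q)}+\|1/u_t\|_{L^p(Q)}\le C$.
\item[(b)] If $f$ has a modulus of continuity in $x$, uniformly in $t$, then for $1<p<\infty$ we have $\|D^2u\|_{L^p(Q')}\le C$.
\item[(c)] If $f$ has a modulus of continuity in $t$, uniformly in $x$, then for $1<p<\infty$ we have $\|u_t\|_{L^p(Q')}\le C$.
\end{itemize}
The constants depend only on $n,\lambda,\Lambda,M,Q,Q',p$, and in (b) and (c) on the modulus.
\end{theorem}

\pf On the side $\tau=-\varphi_t$, and at time zero $\tau=f/\det D^2\varphi$. So $c\le\tau\le C$ on the parabolic boundary. The claims about $u_t$ now follow from Theorem~\ref{speed}, Corollary~\ref{speedcont} and Lemma~\ref{gradient}.

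For the Hessian, fix $(x_0,t_0)\in Q'$. Let $\ell$ be an affine function of $x$ that supports $\Gamma(\cdot,t_0)$ at $x_0$. Then $|\nabla\ell|\le C$. On $\partial\Omega\times[0,t_0]$ we have $u\ge\varphi(\cdot,t_0)\ge\ell$. Therefore
\[
\{(x,t)\in\Omega\times[0,t_0]:u<\ell\}
\]
is a bowl for the solution $u-\ell$, with final time $t_0$. Its constants $g_0,L,Z$ are at most $C$ in every direction $e$.

By Lemma~\ref{gap}, for $T_1/2\le t\le t_0$,
\[
\ell(x_0)-u(x_0,t)\ge c-M(t_0-t).
\]
Together with the gradient bounds, this shows that $\ell-u\ge c/2$ on $B_\delta(x_0)\times[t_0-\delta,t_0]$, for a $\delta>0$ that depends only on the data. Theorem~\ref{hessian} then bounds each $u_{ii}$ on this set, in $L^{p_0}$ for (a) and in $L^p$ for (b). Since $|D^2u|\le\Delta u$ and a bounded number of these sets cover $Q'$, the theorem follows. \qed

\subsubsection{Some open questions}
We have not found the critical exponent for the Hessian when $f$ is only bounded. It lies between $p_0$ and $p_*$. Is it $p_*$?

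\medskip
In Theorem~\ref{main}(c), can continuity in $t$ be replaced by continuity in $x$? The staircase needs oscillations of a fixed size in both variables, so it gives no obstruction.

\medskip
The identity (\ref{adjoint}) is special to the operator in (\ref{pma}). Do the same estimates hold for $(-u_t)^q\det D^2u=f$ with other powers $q>0$, or for $u_t=\log\det D^2u-\log f$?

\end{document}
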